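\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\iR}{\hat{\mathcal{R}}}
\newcommand{\iG}{\hat G}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\iC}{\hat{\mathfrak{C}}}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the staircase formula for signed involutions}
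\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Pawlowski proved that the involution Stanley symmetric function of
the longest element of $C_n$ is the Schur $S$-function of shape
$(n,n-1,\dots,1)$, so that the involution words of this element are counted by
standard staircase tableaux. We give a short proof that needs no description of
the atoms of the longest element. Its main step is a transition formula at a
fixed point of a signed involution, derived from the lifting property of the
Bruhat order. Applying this formula $n$ times replaces the longest element by an
involution with a single, Grassmannian atom.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Suppose $(W,S)$ is a Coxeter system with length function $\ell$, and write
$\cR(w)$ for the set of reduced words of $w\in W$. The \emph{Demazure product}
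is the associative product on $W$, with the usual identity element, in which
$w\circ s$ is the longer of $w$ and $ws$ for each $s\in S$. Every $y\in W$ with
$y=y^{-1}$ has the form $w^{-1}\circ w$. The shortest such elements $w$ are the
\emph{atoms} of $y$. We denote the set of atoms by $\cA(y)$ and their length by
$\ellhat(y)$. The \emph{involution words} of $y$, which go back to Richardson
and Springer \cite{RS}, are the elements of
\[
\iR(y)=\bigsqcup_{w\in\cA(y)}\cR(w).
\]

We are concerned with the group $C_n$ of \emph{signed permutations}: the
permutations $w$ of $\ZZ$ that commute with negation and fix every $i>n$. Its
simple generators are $t_0=(-1,1)$ and $t_i=(i,i+1)(-i,-i-1)$ for $0<i<n$. We
write $w$ as the word $w(1)w(2)\cdots w(n)$, with $\bar m$ standing for $-m$,
and identify the symmetric group $S_n$ with
$\langle t_1,\dots,t_{n-1}\rangle$. The longest elements of $C_n$ and of
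$A_n=S_{n+1}$ are
\[
w_n^C=\bar1\,\bar2\cdots\bar n
\qquad\text{and}\qquad
w_n^A=(n+1)\,n\cdots2\,1 .
\]
Let $\SYT(\delta_n)$ be the set of standard tableaux of the staircase shape
$\delta_n=(n,n-1,\dots,1)$. Stanley \cite{Stanley} showed that
$|\cR(w_n^A)|=|\SYT(\delta_n)|$. The following counterpart was conjectured in
\cite{HMP1}.

\begin{theorem}[Marberg and Pawlowski \cite{MP}]\label{enum-thm}
For all $n\geq1$, one has $|\iR(w_n^C)|=|\SYT(\delta_n)|=|\cR(w_n^A)|$.
\end{theorem}

This is one coefficient of an identity between symmetric functions. Let $G_w$
be the type C Stanley symmetric function of $w$, let
$\iG_y=\sum_{w\in\cA(y)}G_w$, and let $S_\lambda$ be the Schur $S$-function of
shape $\lambda$. Section~\ref{stanley-sect} recalls the definitions.

\begin{theorem}[Marberg and Pawlowski \cite{MP}]\label{main-thm}
For all $n\geq1$, one has $\iG_{w_n^C}=G_{w_n^A}=S_{\delta_n}$.
\end{theorem}

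The proof in \cite{MP}, which is the only earlier one that we know, starts from
Hamaker and Marberg's classification of $\cA(w_n^C)$ by noncrossing matchings
\cite{HM}. It develops a parallel theory of ``quasi-atoms,'' arranges the atoms
and quasi-atoms of all ranks up to $n$ into a directed graph, and checks that
Billey's transition formula \cite{Billey} holds along this graph.

The proof given here uses none of these ingredients. We keep from \cite{MP} the
idea of reaching an unsigned permutation through transitions, but we apply the
transitions to involutions rather than to their individual atoms. Fix $n$ and
consider the involutions
\begin{equation}\label{y-eq}
y_k=(n+1)(n+2)\cdots(n+k)\ \overline{k+1}\ \overline{k+2}\cdots\bar n\
1\,2\cdots k\ \in C_{n+k}
\qquad\text{for }0\leq k\leq n .
\end{equation}
The first of these is $w_n^C$. The last lies in $S_{2n}$ and has just one atom,
a Grassmannian permutation of shape $\delta_n$. We show that
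\[
\iG_{y_0}=\iG_{y_1}=\dots=\iG_{y_n},
\]
and each equality is a single instance of one transition formula.

\begin{example}
Let $n=2$ and abbreviate $t_i$ to $i$ in words. Then
\[
\iR(\bar1\,\bar2)=\{010,\,101\},\qquad
\iR(3\,\bar2\,1)=\{021,\,201\},\qquad
\iR(3412)=\{132,\,312\}.
\]
\end{example}

The transition formula, Theorem~\ref{transition-thm}, is a type C version of
the fixed-point case of a theorem of Hamaker, Marberg, and Pawlowski for
symmetric groups \cite[Theorem~1.5]{HMP3}; see \cite{CH,MZ} for other
extensions of that result. The argument in \cite{HMP3} rests on a detailed
description of the Bruhat covers among involutions. We avoid this by expressing
the coefficient of a cover $z$ at a fixed point $p$ as $\sgn(z(p)-p)$. In this
form the identity can be proved by the standard method of divided differences
and induction.

Section~\ref{prelim-sect} states the general results that we cite.
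Section~\ref{transition-sect} proves the transition formula, and
Section~\ref{staircase-sect} applies it to the involutions \eqref{y-eq}.

\section{Preliminaries}\label{prelim-sect}

From now on $W=C_\infty=\bigcup_n C_n$ and $S=\{t_0,t_1,\dots\}$. Let
$\I=\{y\in W:y=y^{-1}\}$, and let $\leq$ be the Bruhat order on $W$. Since
$w\leq w^{-1}\circ w$, the atoms of an involution in $C_n$ or $S_n$ are the
same whether computed in that subgroup or in $W$.

The set $\Des(w)$ of (right) descents of $w$ consists of the $t_i$ with
$w(i)>w(i+1)$. The number $2\ell(w)$ is the number of inversions of $w$ on
$\ZZ\setminus\{0\}$ plus the number of $i>0$ with $w(i)<0$; see
\cite[\S8.1]{BB}.

\subsection{Stanley symmetric functions}\label{stanley-sect}

Let $s_\lambda$ and $Q_\mu$ be the Schur functions and Schur $Q$-functions in
$x_1,x_2,\dots$, as in \cite{Macdonald}, and let $\Gamma$ be the
$\QQ$-algebra spanned by the $Q_\mu$. The \emph{Schur $S$-function}
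$S_\lambda\in\Gamma$ enumerates the fillings of $\lambda$ by
$1'<1<2'<2<\cdots$ whose rows and columns weakly increase, with no primed entry
repeated in a row and no unprimed entry repeated in a column. Each entry $i$ or
$i'$ has weight $x_i$.

The \emph{Stanley symmetric functions} of types A and C are
\[
F_w=\sum x_{i_1}\cdots x_{i_l}\quad(w\in S_n)
\qquad\text{and}\qquad
G_w=\sum 2^{|\{i_1,\dots,i_l\}|}x_{i_1}\cdots x_{i_l}\quad(w\in W).
\]
Both sums run over reduced words $(t_{a_1},\dots,t_{a_l})\in\cR(w)$ and
positive integers $i_1\leq\dots\leq i_l$. The first requires $i_j<i_{j+1}$
whenever $a_j>a_{j+1}$. The second requires $i_{j-1}<i_{j+1}$ whenever
$a_{j-1}<a_j>a_{j+1}$.

\begin{theorem}[{Stanley \cite[\S4]{Stanley}; Lam \cite[Theorem~3.10]{Lam}}]
Let $w\in S_n$.
\begin{enumerate}
\item[(a)] If $w$ avoids the pattern $2143$, then $F_w=s_\lambda$, where
$\lambda$ is, up to transposition, the decreasing rearrangement of the numbers
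$|\{j>i:w(j)<w(i)\}|$ for $1\leq i\leq n$.
\item[(b)] The linear map $s_\lambda\mapsto S_\lambda$ sends $F_w$ to $G_w$.
\end{enumerate}
\end{theorem}

Part (a) applies to $w_n^A$ and to the Grassmannian permutation
$g_n=2\,4\cdots(2n)\,1\,3\cdots(2n-1)$. In both cases it gives the
self-conjugate shape $\delta_n$, so
\begin{equation}\label{stanley-eq}
G_{w_n^A}=G_{g_n}=S_{\delta_n}.
\end{equation}

\subsection{Bruhat order}

For $y,z\in\I$, we write $y\lessdot z$ when $z$ covers $y$ in the subposet
$(\I,\leq)$. For $s\in S$, put
\[
y*s=\begin{cases}ys&\text{if }ys=sy,\\ sys&\text{otherwise.}\end{cases}
\]
Then $y*s\in\I$ and $(y*s)*s=y$. The next facts hold in all Coxeter groups; see
\cite{RS}, \cite[Theorem~4.8]{H1}, and \cite[Lemmas~3.4, 3.8, and~3.9]{H2}.

\begin{theorem}[Richardson and Springer; Hultman]\label{bruhat-thm}
Let $y,z\in\I$ and $s\in S$.
\begin{enumerate}
\item[(a)] The poset $\I$ is graded with rank function $\ellhat$, and
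$2\ellhat(y)-\ell(y)$ is the least number of reflections whose product is $y$.
\item[(b)] If $s\in\Des(y)$, then $y*s\lessdot y=s\circ y\circ s$. Otherwise
$y\lessdot y*s=s\circ y\circ s$.
\item[(c)] (Lifting property.) If $y\leq z$ and $s\in\Des(z)$, then
$y*s\leq z$. If also $s\in\Des(y)$, then $y*s\leq z*s$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cover-cor}
Let $y\in\I$ and $s\in S$, and set
$Z=\{z\in\I: y\lessdot z\text{ and }s\in\Des(z)\}$.
\begin{enumerate}
\item[(a)] If $s\notin\Des(y)$, then $Z=\{y*s\}$.
\item[(b)] If $s\in\Des(y)$, then $z\mapsto z*s$ is a bijection from $Z$ to the
set of covers of $y*s$ other than $y$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) we have $y*s\in Z$. Any $z\in Z$ has the same rank as $y*s$ and
satisfies $y*s\leq z$ by lifting, so $z=y*s$.

In case (b), lifting gives $y*s\lessdot z*s$ for $z\in Z$, and $z*s\neq y$
because $s\notin\Des(z*s)$. Conversely, suppose $y*s\lessdot z'\neq y$. Then
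$s\notin\Des(z')$ by (a), so $y*s\leq z'*s$ and $s\in\Des(z'*s)$. Lifting gives
$y\leq z'*s$, and comparing ranks shows that $z'*s\in Z$.
\end{proof}

For $w\in W$ and $a,b\in\ZZ$, let $r_w(a,b)=|\{c\leq a:w(c)\geq b\}|$. By
\cite[Theorem~8.1.8]{BB},
\begin{equation}\label{rank-eq}
v\leq w\quad\text{if and only if}\quad r_v(a,b)\leq r_w(a,b)\text{ for all }a,b.
\end{equation}
An \emph{arc} of $z\in\I$ is a pair $(c,d)$ with $c<d=z(c)$. When $a<b$, the
number $r_z(a,b)$ counts the arcs with $c\leq a$ and $d\geq b$.

\begin{lemma}\label{rank-lem}
To check \eqref{rank-eq} for two involutions, it is enough to consider the
pairs with $-b\leq a<b$. All of these have $b>0$.
\end{lemma}

\begin{proof}
Each $z\in\I$ satisfies $r_z(a,b)=r_z(b-1,a+1)+a-b+1$ and
$r_z(a,b)=r_z(-b,-a)$. The first identity reduces us to $a<b$, and the second
to $a+b\geq0$.
\end{proof}

Finally, for $z\in\I$, $p\neq0$, and $j\geq0$, define
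\[
\eps_p(z)=\sgn(z(p)-p)\in\{-1,0,1\}
\qquad\text{and}\qquad
h_z(j)=r_z(j,j+1).
\]
Since $h_z(j)$ counts the arcs passing over the gap between $j$ and $j+1$, we
have
\begin{equation}\label{height-eq}
h_z(p)-h_z(p-1)=\eps_p(z)\qquad\text{for }p>0.
\end{equation}

\subsection{Schubert polynomials}

Take new variables $\xi_1,\xi_2,\dots$. The group $W$ acts on the ring
$\Gamma[\xi]=\Gamma[\xi_1,\xi_2,\dots]$ as follows. For $i>0$, the generator
$t_i$ exchanges $\xi_i$ and $\xi_{i+1}$ and fixes $\Gamma$. The generator $t_0$
negates $\xi_1$ and sends $f\in\Gamma$ to $f(\xi_1,x_1,x_2,\dots)$. All other
$\xi_j$ are fixed. The \emph{divided differences} are
\[
\partial_{t_0}f=\frac{f-t_0f}{-2\xi_1}
\qquad\text{and}\qquad
\partial_{t_i}f=\frac{f-t_if}{\xi_i-\xi_{i+1}}\quad(i>0).
\]
For $s\in S$ and $p>0$ we have $\partial_s\xi_p=\eps_p(s)$, so the Leibniz rule
reads
\begin{equation}\label{leibniz-eq}
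\partial_s(\xi_pf)=\eps_p(s)f+s(\xi_p)\,\partial_sf .
\end{equation}

\begin{theorem}[{Billey and Haiman \cite[Theorem~3]{BH}; see also \cite{IMN}}]
\label{bh-thm}
There is a $\QQ$-basis $\{\fC_w\}_{w\in W}$ of $\Gamma[\xi]$, with $\fC_w$
homogeneous of degree $\ell(w)$, such that $\partial_s\fC_w=\fC_{ws}$ if
$s\in\Des(w)$ and $\partial_s\fC_w=0$ otherwise. Setting every $\xi_i$ to zero
turns $\fC_w$ into $G_w$.
\end{theorem}

In analogy with type A \cite{HMP1,WY}, let $\iC_y=\sum_{w\in\cA(y)}\fC_w$ for
$y\in\I$. This specializes to $\iG_y$ at $\xi=0$.

\begin{lemma}\label{atom-lem}
Let $y\in\I$ and $s\in S$. If $s\in\Des(y)$, then
$\partial_s\iC_y=\iC_{y*s}$. Otherwise no atom of $y$ has $s$ as a descent, and
$\partial_s\iC_y=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{bruhat-thm}(a) and (b), the involution words of $y$ record the
chains from $1$ to $y$ whose steps have the form $z\lessdot z*t$ with $t\in S$.
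Those ending in $s$ therefore exist only if $s\in\Des(y)$, and are then the
involution words of $y*s$ followed by $s$. Thus
$\{ws:w\in\cA(y),\ s\in\Des(w)\}$ is $\cA(y*s)$ if $s\in\Des(y)$, and is empty
otherwise. Now apply Theorem~\ref{bh-thm}.
\end{proof}

\section{Transitions at a fixed point}\label{transition-sect}

We first determine how the signs $\eps_p$ behave under $z\mapsto z*s$. Note
that each $s\in S$ only exchanges integers that are adjacent in
$\ZZ\setminus\{0\}$.

\begin{lemma}\label{sign-lem}
Let $z\in\I$, $s\in S$, $p\neq0$, and $q=s(p)$. Suppose that $p=q$ or that $z$
does not preserve the set $B=\{p,q\}$. Then $\eps_q(z*s)=\eps_p(z)$.
\end{lemma}

\begin{proof}
The number $(z*s)(q)$ is $z(p)$ if $z$ commutes with $s$, and is $s(z(p))$
otherwise. If $z(p)\notin B$, then both candidates lie outside $B$ and on the
same side of it, and the claim follows.

If $z(p)\in B$, then the hypothesis forces $z(p)=p$, and we must show that
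$z*s$ fixes $q$. When $z$ does not commute with $s$, this holds because
$s(z(p))=q$. When it does, $z$ also fixes $q$, so $q=p=z(p)$ by the hypothesis.
\end{proof}

\begin{lemma}\label{fixed-lem}
Suppose $y\in\I$ fixes $p>0$. Let $s\in S$ and $q=s(p)$.
\begin{enumerate}
\item[(a)] If $s\notin\Des(y)$, then $\eps_p(y*s)=\eps_p(s)$.
\item[(b)] If $s\in\Des(y)$, then $q$ is a positive fixed point of $y*s$, and
$\eps_q(z*s)=\eps_p(z)$ for every $z\gtrdot y$ with $s\in\Des(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $q=p$, then both sides vanish by Lemma~\ref{sign-lem}. If $q\neq p$ and
$y(q)=q$, then $y*s=ys$ sends $p$ to $q$, as $s$ does. Suppose $y(q)\neq q$.
Since $s$ is not a descent, $y(q)$ and $q$ lie on the same side of $y(p)=p$, so
$y(q)$ lies beyond $q$. Lemma~\ref{sign-lem} now gives
$\eps_p(y*s)=\eps_q(y)=\sgn(q-p)=\eps_p(s)$.

(b) If $q\neq p$, then $y(q)\neq q$ because $s$ is a descent. Hence $q\neq-p$,
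so $q>0$, and Lemma~\ref{sign-lem} shows that $y*s$ fixes $q$. The same lemma
gives the claim about $z$, unless $s=t_i$, $\{p,q\}=\{i,i+1\}$, and $z$
preserves this set. We show that this case cannot occur.

In this case $(i,i+1)$ is an arc of $z$, since $s\in\Des(z)$. The involution
$z'=z*s$ is formed by erasing this arc and its mirror image $(-i-1,-i)$. So in
the range $-b\leq a<b$, the functions $r_{z'}$ and $r_z$ differ only at
$(a,b)=(i,i+1)$. Write $\{p-1,p\}=\{i,j\}$. Both $y$ and $z'$ fix $p$, so
\eqref{height-eq} gives
\[
h_y(i)=h_y(j)\leq h_z(j)=h_{z'}(j)=h_{z'}(i).
\]
Thus $y\leq z'$ by Lemma~\ref{rank-lem}, and so $y=z'$ as their ranks agree.
But $s$ is a descent of $y$ and not of $z'$.
\end{proof}

\begin{theorem}\label{transition-thm}
If $y\in\I$ fixes $p>0$, then
\[
\xi_p\,\iC_y=\sum_{z\gtrdot y}\eps_p(z)\,\iC_z ,
\]
and only finitely many terms of the sum are nonzero.
\end{theorem}

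\begin{proof}
Call the right side $T(y,p)$. Distinct involutions have disjoint sets of atoms,
so we may treat $T(y,p)$ as a formal linear combination of the $\fC_w$. Its
finiteness will follow from the identity. The operators $\partial_s$ act
termwise on formal combinations, and by Theorem~\ref{bh-thm} their common
kernel is spanned by $\fC_1$. Neither side of the identity involves $\fC_1$. It
therefore suffices to show that
$\partial_sT(y,p)=\partial_s(\xi_p\iC_y)$ for each $s\in S$, which we do by
induction on $\ellhat(y)$. With $Z$ as in Corollary~\ref{cover-cor},
Lemma~\ref{atom-lem} gives
\[
\partial_sT(y,p)=\sum_{z\in Z}\eps_p(z)\,\iC_{z*s}.
\]

Suppose $s\notin\Des(y)$; this is the only case when $y=1$. Then $Z=\{y*s\}$,
so the sum is $\eps_p(s)\iC_y$ by Lemma~\ref{fixed-lem}(a). This equals
$\partial_s(\xi_p\iC_y)$ by \eqref{leibniz-eq}, since $\partial_s\iC_y=0$.

Suppose $s\in\Des(y)$, and let $q=s(p)$. By Lemma~\ref{fixed-lem}(b) and
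Corollary~\ref{cover-cor}(b), the involution $y*s$ fixes $q>0$ and
\[
\partial_sT(y,p)=\sum_{z\in Z}\eps_q(z*s)\,\iC_{z*s}
=T(y*s,q)-\eps_q(y)\,\iC_y .
\]
Lemma~\ref{fixed-lem}(a), applied to $y*s$ and $q$, gives
$\eps_q(y)=\eps_q(s)=-\eps_p(s)$. By induction the last expression is therefore
$\xi_q\iC_{y*s}+\eps_p(s)\iC_y$, which is $\partial_s(\xi_p\iC_y)$ by
\eqref{leibniz-eq}.
\end{proof}

\begin{example}
For $y=\bar1\,\bar2\,3$ and $p=3$, the theorem reads
\[
\xi_3\,\iC_{\bar1\,\bar2\,3}
=\iC_{\bar1\,\bar2\,4\,3}-\iC_{\bar1\,2\,\bar3}
-\iC_{1\,\bar3\,\bar2}-\iC_{\bar3\,\bar2\,\bar1}.
\]
At $\xi=0$ this becomes
$0=(2Q_{(4)}+3Q_{(3,1)})-(Q_{(4)}+Q_{(3,1)})-(Q_{(4)}+Q_{(3,1)})-Q_{(3,1)}$.
\end{example}

\section{Staircases}\label{staircase-sect}

Fix $n\geq1$ and recall the involutions $y_0,\dots,y_n$ from \eqref{y-eq}. The
arcs of $y_k$ are the pairs $(-c,c)$ for $k<c\leq n$, together with the pairs
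$(c,n+c)$ for $1\leq c\leq k$ and their mirror images. For $1\leq p\leq n$, let
\[
v_p=(n+1)\cdots(n+p-1)\ p\ \overline{p+1}\cdots\bar n\ 1\cdots(p-1).
\]
This involution fixes $p$. Adding the arc $(-p,p)$ to $v_p$ produces $y_{p-1}$,
while adding the arc $(p,n+p)$ and its mirror image produces $y_p$.

\begin{example}
For $n=3$, the sequence $y_0,v_1,y_1,v_2,y_2,v_3,y_3$ is
\[
\bar1\,\bar2\,\bar3\ \gtrdot\ 1\,\bar2\,\bar3\ \lessdot\ 4\,\bar2\,\bar3\,1
\ \gtrdot\ 4\,2\,\bar3\,1\ \lessdot\ 4\,5\,\bar3\,1\,2
\ \gtrdot\ 4\,5\,3\,1\,2\ \lessdot\ 4\,5\,6\,1\,2\,3 .
\]
\end{example}

\begin{lemma}\label{two-lem}
The covers of $v_p$ in $\I$ that do not fix $p$ are exactly $y_{p-1}$ and
$y_p$.
\end{lemma}

\begin{proof}
In $v_p$, the entries in nonzero positions strictly between $-p$ and $p$ exceed
$p$ in absolute value. The entries in positions strictly between $p$ and $n+p$
are less than $p$. So passing to $y_{p-1}$ adds one inversion and one negative
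entry, while passing to $y_p$ adds two inversions. In each case we multiply by
a reflection and the length goes up by one, so both elements cover $v_p$.

It remains to show that every involution $z\geq v_p$ with $z(p)\neq p$
satisfies $z\geq y_p$ or $z\geq y_{p-1}$. We use Lemma~\ref{rank-lem}, and only
have to check the pairs $(a,b)$ at which the added arc is counted. Since
$h_{v_p}(p-1)=h_{v_p}(p)=n-1$, both $h_z(p-1)$ and $h_z(p)$ are at least $n-1$.

Suppose $z(p)>p$. By \eqref{height-eq}, $z$ has at least $n$ arcs $(c,d)$ with
$c\leq p<d$. Let $p\leq a<b\leq n+p$. At most $b-p-1$ of these arcs have $d<b$,
so
\[
r_z(a,b)\geq n+p-b+1\geq r_{y_p}(a,b),
\]
where the second inequality holds because $y_p\in C_{n+p}$. Thus $z\geq y_p$.

Suppose $z(p)<p$. By \eqref{height-eq}, $z$ has at least $n$ arcs $(c,d)$ with
$c<p\leq d$. Their left endpoints are nonzero and have distinct absolute
values, because $z(-c)=-z(c)$. Let $-p\leq a<b\leq p$ with $b>0$. At most
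$p-1-\max(a,0)$ of these arcs have $c>a$, so
\[
r_z(a,b)\geq(n-p+1)+\max(a,0)=r_{y_{p-1}}(a,b).
\]
Here the two summands count the arcs $(-c,c)$ and $(c,n+c)$ of $y_{p-1}$,
respectively. Thus $z\geq y_{p-1}$.
\end{proof}

The last statement we need is known from the study of atoms in type A
\cite{HMP1,HMP2}. We include a direct proof.

\begin{lemma}\label{grass-lem}
The only atom of $y_n$ is $g_n=2\,4\cdots(2n)\,1\,3\cdots(2n-1)$.
\end{lemma}

\begin{proof}
Let $w\in\cA(y_n)$. Since $y_n\in S_{2n}$ has $t_n$ as its only descent,
Lemma~\ref{atom-lem} shows that $w\in S_{2n}$ is increasing on $\{1,\dots,n\}$
and on $\{n+1,\dots,2n\}$. In particular $\ell(w)=\sum_{i=1}^n(w(i)-i)$.

A Demazure product of generators is the ordinary product of a subword, so
$y_n=w^{-1}\circ w=u^{-1}v$ for some $u,v\leq w$. As $v(i)=u(n+i)$ for
$1\leq i\leq n$, the sets $\{u(1),\dots,u(n)\}$ and $\{v(1),\dots,v(n)\}$ are
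disjoint. By \eqref{rank-eq}, each of them contains at least $i$ numbers that
are at most $w(i)$. Hence $w(i)\geq2i$ for $1\leq i\leq n$.

On the other hand, $y_n$ has length $n^2$ and is a product of $n$ reflections,
so Theorem~\ref{bruhat-thm}(a) gives $\ell(w)=\ellhat(y_n)\leq1+2+\dots+n$.
This forces $w(i)=2i$ for $1\leq i\leq n$, so $w=g_n$.
\end{proof}

\begin{theorem*}[Theorem~\ref{main-thm}]
One has $\iG_{w_n^C}=G_{w_n^A}=S_{\delta_n}$.
\end{theorem*}

\begin{proof}
Theorem~\ref{transition-thm} and Lemma~\ref{two-lem} give
\[
\xi_p\,\iC_{v_p}=\iC_{y_p}-\iC_{y_{p-1}}\qquad\text{for }1\leq p\leq n.
\]
Setting $\xi=0$ shows that $\iG_{y_{p-1}}=\iG_{y_p}$. Therefore
$\iG_{w_n^C}=\iG_{y_0}=\iG_{y_n}$. This is $G_{g_n}$ by Lemma~\ref{grass-lem},
and \eqref{stanley-eq} completes the proof.
\end{proof}

\begin{corollary*}[Theorem~\ref{enum-thm}]
One has $|\iR(w_n^C)|=|\SYT(\delta_n)|=|\cR(w_n^A)|$.
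\end{corollary*}

\begin{proof}
Let $N=\binom{n+1}{2}$. By the definitions in Section~\ref{stanley-sect}, the
coefficients of $x_1x_2\cdots x_N$ in $\iG_{w_n^C}$, $S_{\delta_n}$, and
$G_{w_n^A}$ are $2^N$ times these three numbers.
\end{proof}

\section{Future directions}

\subsection{Bijections}

The type A transition formula has a bijective form, given by a variant of
Little's bumping algorithm \cite{HMP3}. A similar algorithm for
Theorem~\ref{transition-thm} would yield explicit bijections
$\iR(y_0)\to\iR(y_1)\to\dots\to\iR(y_n)=\cR(g_n)$, and hence a map from
$\iR(w_n^C)$ to staircase tableaux. We have not constructed one.

\subsection{Type D}

Marberg and Pawlowski \cite{MP} also conjecture tableau formulas related to the
involution words of the longest element of $D_n$. Corollary~\ref{cover-cor} is
valid in every Coxeter group, so it is natural to ask whether
Theorem~\ref{transition-thm} and the sequence \eqref{y-eq} have useful
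analogues in that type.

\begin{thebibliography}{99}

\bibitem{Billey} S. Billey, Transition equations for isotropic flag manifolds,
\emph{Discrete Math.} \textbf{193} (1998), 69--84.

\bibitem{BH} S. Billey and M. Haiman, Schubert polynomials for the classical
groups, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 443--482.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{CH} J. C.-A. Chou and Z. Hamaker, Coxeter and Schubert combinatorics
of $\mu$-involutions, preprint (2026), arXiv:2604.03379.

\bibitem{HM} Z. Hamaker and E. Marberg, Atoms for signed permutations,
\emph{European J. Combin.} \textbf{94} (2021); arXiv:1802.09805.

\bibitem{HMP1} Z. Hamaker, E. Marberg, and B. Pawlowski, Involution words:
counting problems and connections to Schubert calculus for symmetric orbit
closures, \emph{J. Combin. Theory Ser. A} \textbf{160} (2018), 217--260.

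\bibitem{HMP2} Z. Hamaker, E. Marberg, and B. Pawlowski, Involution words II:
braid relations and atomic structures, \emph{J. Algebraic Combin.} \textbf{45}
(2017), 701--743.

\bibitem{HMP3} Z. Hamaker, E. Marberg, and B. Pawlowski, Transition formulas
for involution Schubert polynomials, \emph{Selecta Math.} \textbf{24} (2018),
2991--3025.

\bibitem{H1} A. Hultman, Fixed points of involutive automorphisms of the Bruhat
order, \emph{Adv. Math.} \textbf{195} (2005), 283--296.

\bibitem{H2} A. Hultman, The combinatorics of twisted involutions in Coxeter
groups, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2787--2798.

\bibitem{IMN} T. Ikeda, L. C. Mihalcea, and H. Naruse, Double Schubert
polynomials for the classical groups, \emph{Adv. Math.} \textbf{226} (2011),
840--886.

\bibitem{Lam} T. K. Lam, \emph{B and D analogues of stable Schubert polynomials
and related insertion algorithms}, Ph.D. thesis, MIT, 1995.

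\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MP} E. Marberg and B. Pawlowski, Stanley symmetric functions for
signed involutions, \emph{J. Combin. Theory Ser. A} \textbf{168} (2019);
arXiv:1806.11208.

\bibitem{MZ} E. Marberg and Y. Zhang, Affine transitions for involution Stanley
symmetric functions, arXiv:1812.04880.

\bibitem{RS} R. W. Richardson and T. A. Springer, The Bruhat order on symmetric
varieties, \emph{Geom. Dedicata} \textbf{35} (1990), 389--436.

\bibitem{Stanley} R. P. Stanley, On the number of reduced decompositions of
elements of Coxeter groups, \emph{European J. Combin.} \textbf{5} (1984),
359--372.

\bibitem{WY} B. J. Wyser and A. Yong, Polynomials for symmetric orbit closures
in the flag variety, \emph{Transform. Groups} \textbf{22} (2017), 267--290.

\end{thebibliography}

\end{document}
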